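\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\Rips}{\mathcal{R}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\overline{B}}
\newcommand{\emet}{\varepsilon_{\mathrm{met}}}
\newcommand{\efun}{\varepsilon_{\mathrm{fun}}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
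\DeclareMathOperator{\im}{im}

\title{Function-Rips complexes and ball hulls:\\
A short proof of the stability and persistent Latschev theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oudot and Waas showed that a function-Rips complex of fixed scale
approximates the sublevel set filtration of a Lipschitz function on a space
of curvature bounded above, and that it is stable under perturbations of that
space. We give a short proof of both results. To a simplex we attach the part
of its ball hull that lies near its vertices. The Rips complex of this set is
a cone, and the carrier lemma then supplies all maps and homotopies. The
argument covers the full range of parameters, needs completeness in place of
properness, and halves the coefficient of the metric distortion.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the meeting point of two problems: recovering the
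homotopy type of a space from a metric approximation, and recovering the
persistence of a function from approximate values. The model for the first is
the following extension of a theorem of Hausmann \cite{Hau95}.

\begin{theorem*}[Latschev \cite{Lat01}]
If $M$ is a closed Riemannian manifold and $\delta>0$ is small enough, then
the Vietoris-Rips complex $\Rips^\delta(\MM)$ has the homotopy type of $M$ for
all metric spaces $\MM$ sufficiently Gromov-Hausdorff close to $M$.
\end{theorem*}

Explicit bounds were found by Majhi \cite{Maj24}, and extended to spaces of
curvature bounded above by Komendarczyk, Majhi and Tran \cite{KMT24}. Oudot
and Waas \cite{OW26} brought in the second problem. They equip $M$ and $\MM$
with functions $f$ and $\ff$ valued in $\R^N$, and compare the sublevel set
filtration $M^\bullet$ with the \emph{function-Rips complex}
$\Rips^\delta(\MM^\bullet)$. Our purpose is to give a short proof of their
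result. Its statement involves the following notation, made precise in
Section~\ref{sec:background}.
\begin{enumerate}
\item $\rho_M^\kappa$ is the scale below which all balls of $M$ are
$\CAT(\kappa)$, capped at $\pi/(2\sqrt\kappa)$ when $\kappa>0$.
\item $\J_M^\rho\in[0,1]$ is the Jung constant, which bounds the ratio of
circumradius to diameter for finite sets of diameter less than $\rho$. We read
$\frac{J}{1-J}\cdot 0$ as $0$ also for $J=1$.
\item $\approx_{\emet,\efun}$ denotes a correspondence that distorts distances
by at most $\emet$ and function values by at most $\efun$.
\item $\simeq_\eta$ denotes an $\eta$-interleaving in the persistent homotopy
category.
\end{enumerate}

\begin{theorem}[Persistent Latschev's Theorem]\label{thm:latschev}
Let $M$ be a complete metric space of curvature bounded above by $\kappa$, and
let $f\colon M\to\R^N$ be $L$-Lipschitz. Let
$0<\delta\le\rho\le\rho_M^\kappa$, put $J=\J_M^\rho$, and let
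$\emet,\efun\ge0$ satisfy
\begin{equation}\label{eq:hyp}
\emet\le\rho-\delta,\qquad \emet\le\frac{1-J}{1+J}\,\delta,\qquad
\emet<\delta.
\end{equation}
Let $\MM$ be a metric space and $\ff\colon\MM\to\R^N$ an arbitrary function.
Every correspondence $(\MM,\ff)\approx_{\emet,\efun}(M,f)$ induces an
interleaving
\[
\Rips^\delta(\MM^\bullet)\simeq_\eta M^\bullet,\qquad
\eta=L\Big(\J_M^\delta\,\delta+\frac{J}{1-J}\,\emet\Big)+\efun .
\]
\end{theorem}

The last inequality in \eqref{eq:hyp} follows from the second unless $J=0$, and
in that case it is also assumed in \cite{OW26}. Theorem~\ref{thm:latschev}
therefore implies \cite[Thm.~1.3]{OW26}, where $M$ is proper and the
coefficient of $\emet$ is $\frac{2J}{1-J}$. For instance, if $J\le\frac34$, the
parameter $L(\frac34\delta+6\emet)+\efun$ given there becomes
$L(\frac34\delta+3\emet)+\efun$.

Like Oudot and Waas, we obtain the theorem by composing two interleavings.
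They correspond to \cite[Thms.~1.4 and~1.5]{OW26}.

\begin{theorem}[Persistent Hausmann's Theorem; Section~\ref{sec:hausmann}]
\label{thm:hausmann}
For $M$ and $f$ as in Theorem~\ref{thm:latschev} and
$0<\delta\le\rho_M^\kappa$, there is an interleaving
\[
\Rips^\delta(M^\bullet)\simeq_{L\J_M^\delta\delta}M^\bullet .
\]
\end{theorem}

\begin{theorem}[Stability; Section~\ref{sec:stability}]\label{thm:stability}
Under the hypotheses of Theorem~\ref{thm:latschev}, every correspondence
$(\MM,\ff)\approx_{\emet,\efun}(M,f)$ induces an interleaving
\[
\Rips^\delta(\MM^\bullet)\simeq_{L\frac{J}{1-J}\emet+\efun}
\Rips^\delta(M^\bullet).
\]
\end{theorem}

In \cite{OW26}, the first of these is proved with metric thickenings and
Karcher means. The second is proved with bivariate interleavings, shrinking
transformations, pseudo-barycenter maps, a new subdivision functor on
simplicial sets, and an estimate for pairs of geodesics. The cases $J=0$ and
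$J=1$ are treated separately.

Here a single observation replaces these constructions. Let $H(A)$ be the
intersection of all small closed balls containing a finite set $A$. Move
\emph{one} point of $A$ a fraction $t$ of the way to the circumcenter of $A$.
The resulting point is within $(1-t+tJ)\diam A$ of \emph{every} point of
$H(A)$. Thus the part $H_r(A)$ of $H(A)$ within distance $r$ of $A$ spans a
cone, even at Rips scales somewhat below $\diam A$. Since $H_r(A)$ grows with
$A$, these cones form a carrier. Since $H_r(A)$ stays near $A$, anything
carried by them raises $f$ by at most $Lr$. Beyond elementary homotopy theory,
we use only the textbook facts in Recollection~\ref{rec:cat} and the small
simplices theorem.

Let us indicate where the ingredients come from. The use of circumcenters and
Jung's theorem for Latschev's theorem, together with the passage through scale
$\delta-\emet$, is taken from \cite{Maj24,KMT24}. Komendarczyk \cite{Kom26}
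has recently axiomatized this method and obtained explicit homotopy inverses,
in the setting without filtration functions. The idea of moving only part of
the way to the circumcenter is due to Oudot and Waas \cite{OW26}. Ball hulls
are a classical tool of metric geometry, and Zaremsky \cite{Zar24} uses cone
points, and intersections of balls with convex hulls, to contract Rips
complexes of $\mathbb Z^n$. Carriers have been used to construct homological
interleavings in \cite{CKR17,TP21,Nel22}. The comparison with small singular
simplices is in the spirit of Hausmann's original argument. Our contribution
is the carrier $H_r$ and the proofs it gives. We do not treat the variants for
Euclidean sets of positive reach in \cite[Sec.~8]{OW26}.

\section{Background}\label{sec:background}

Throughout, $M$ and $f$ are as in Theorem~\ref{thm:latschev}, and $\R^N$
carries the $\infty$-norm and the componentwise order.

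\subsection{Spaces of curvature bounded above}

Put $\varpi_\kappa=\pi/\sqrt\kappa$ if $\kappa>0$, and $\varpi_\kappa=\infty$
otherwise. Geodesics are minimizing and have constant speed on $[0,1]$.

\begin{recollection}\label{rec:cat}
A $\CAT(\kappa)$ space $X$ has the following properties \cite{BH99}.
\begin{enumerate}
\item Points at distance less than $\varpi_\kappa$ are joined by a unique
geodesic, which depends continuously on its endpoints. Balls of radius less
than $\varpi_\kappa/2$ are convex (Prop.~II.1.4).
\item $X$ is $\CAT(\kappa')$ for all $\kappa'\ge\kappa$ (Thm.~II.1.12).
\item If $X$ is complete and a non-empty $A\subset X$ lies in a ball of radius
less than $\varpi_\kappa/2$, then $x\mapsto\sup_{a\in A}d(x,a)$ has a unique
minimizer (Prop.~II.2.7).
\end{enumerate}
\end{recollection}

\begin{notation}
With $\B_r(x)$ denoting the closed ball, we set
\[
\rho_M^\kappa=\min\Big\{\frac{\varpi_\kappa}{2},\
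\inf_{x\in M}\sup\{r>0\mid \B_r(x)\text{ is }\CAT(\kappa)\}\Big\}.
\]
A \emph{small ball} is a closed ball of radius $0\le r<\rho_M^\kappa$. A
\emph{small set} is a non-empty subset of $M$ of diameter less than
$\rho_M^\kappa$.
\end{notation}

By Recollection~\ref{rec:cat}(1), small balls are complete $\CAT(\kappa)$
spaces. Any geodesic from $x$ to $y$ lies in $\B_{d(x,y)}(x)$. Hence, if
$d(x,y)<\rho_M^\kappa$, there is exactly one such geodesic $\gamma_{x,y}$ in
$M$, and it lies in every small ball containing $x$ and $y$.

\begin{notation}
Let $A$ be a finite small set and $a_0\in A$. Outside the small ball
$\B_{\diam A}(a_0)$, the function $x\mapsto\max_{a\in A}d(x,a)$ exceeds its
value at $a_0$. By Recollection~\ref{rec:cat}(3), it therefore has a unique
minimizer on $M$, the \emph{circumcenter} $c(A)$. The minimum is denoted
$\rad A$, and $\rad A\le\diam A$. For $0<\rho\le\rho_M^\kappa$, the
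\emph{Jung constant} is
\[
\J_M^\rho=\sup\Big\{\frac{\rad A}{\diam A}\ \Big|\ A\subset M
\text{ finite},\ 0<\diam A<\rho\Big\},\qquad \sup\emptyset=0 .
\]
\end{notation}

The next two facts are known (both appear in \cite{OW26}). We include a proof,
as they follow from the same inequality.

\begin{lemma}\label{lem:geometry}
\begin{enumerate}
\item If $\{w,x,y\}$ is small and $t\in[0,1]$, then
\[d(w,\gamma_{x,y}(t))\le(1-t)\,d(w,x)+t\,d(w,y).\]
\item A small ball that contains a finite small set $A$ also contains $c(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each argument takes place in one small ball $B$. By
Recollection~\ref{rec:cat}(2) and rescaling, we may assume that $B$ is
$\CAT(1)$ and has radius less than $\pi/2$. Let $\gamma$ be a geodesic in $B$
from $x$ to $y$, of length $\ell>0$. Let $w\in B$ be such that $\alpha=d(w,x)$
and $\beta=d(w,y)$ are less than $\pi/2$. Comparison with the unit sphere,
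where equality holds, gives
\begin{equation}\label{eq:comparison}
\sin\ell\,\cos d(w,\gamma(t))\ \ge\
\sin((1-t)\ell)\cos\alpha+\sin(t\ell)\cos\beta .
\end{equation}

(1) Take $B$ centered at $w$ and containing $x,y$. As
$|\alpha-\beta|\le\ell<\pi$, we obtain
\[
\cos d(w,\gamma(\tfrac12))\ \ge\
\cos\tfrac{\alpha+\beta}{2}\cdot
\frac{\cos\frac{\alpha-\beta}{2}}{\cos\frac\ell2}\ \ge\
\cos\tfrac{\alpha+\beta}{2}.
\]
The same applies to all subsegments of $\gamma$. So the continuous function
$t\mapsto d(w,\gamma(t))$ is midpoint convex, and hence convex.

(2) Suppose that the small ball $\B_s(y)$ contains $A$ but not $x=c(A)$, so
that $\ell>s$. Take $B$ of radius $\max\{s,\diam A\}$, centered at a point of
$A$. It contains $A$, $x$ and $y$. For $w\in A$, we have
$\cos\beta\ge\cos s>\max\{0,\cos\ell\}\ge\cos\ell\cos\alpha$. At $t=0$,
\eqref{eq:comparison} is an equality, and its right-hand side has derivative
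$\ell(\cos\beta-\cos\ell\cos\alpha)>0$. Thus, for small $t>0$, the point
$\gamma(t)$ is strictly closer than $c(A)$ to every $w\in A$. This contradicts
the definition of $c(A)$.
\end{proof}

\subsection{Function-Rips complexes and interleavings}

\begin{notation}
For a metric space $U$, the simplices of $\Rips^\delta(U)$ are the finite
non-empty subsets of diameter less than $\delta$. We identify complexes with
their realizations. If some $p\in U$ satisfies $d(p,z)<\delta$ for all
$z\in U$, then $\Rips^\delta(U)$ is a cone with apex $p$, and so is
contractible.

For $u\in\R^N$, put $M^u=\{f\le u\}$ and $\MM^u=\{\ff\le u\}$. The
subcomplexes $\Rips^\delta(\MM^u)$ filter $\Rips^\delta(\MM)$, and likewise for
$M$. For a scalar $\eta$, we write $u+\eta$ for $u+(\eta,\dots,\eta)$.
\end{notation}

\begin{recollection}
A correspondence $(\MM,\ff)\approx_{\emet,\efun}(M,f)$ is a subset
$\mathfrak C\subset\MM\times M$ that projects onto both factors and satisfies
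\[
|d(y,y')-d(x,x')|\le\emet,\qquad \|\ff(y)-f(x)\|_\infty\le\efun
\qquad\text{for all }(y,x),(y',x')\in\mathfrak C .
\]
\end{recollection}

\begin{recollection}\label{rec:interleaving}
The \emph{persistent homotopy category} is obtained from the category of
functors $\R^N\to\mathbf{Top}$ by inverting the indexwise weak homotopy
equivalences. An interleaving $X^\bullet\simeq_\eta Y^\bullet$ is a pair of
morphisms $X^\bullet\to Y^{\bullet+\eta}$ and $Y^\bullet\to X^{\bullet+\eta}$
in this category whose two composites are the structure maps. Interleavings
compose, with parameters adding. Their parameter can be increased, and they
transfer along weak equivalences.

Say that a continuous map $F\colon X\to Y$ of filtered spaces has
\emph{shift} $\eta$ if $F(X^u)\subset Y^{u+\eta}$ for all $u$. A homotopy has
shift $\eta$ if all its stages do. Suppose that $F\colon X\to Y$ and
$G\colon Y\to X$ have shift $\eta$, and that there are homotopies
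$GF\simeq\id$ and $FG\simeq\id$ of shift $2\eta$. Then $F$ and $G$ form an
$\eta$-interleaving, because the projection
$X^\bullet\times[0,1]\to X^\bullet$ is a weak equivalence, and likewise for
$Y^\bullet$.
\end{recollection}

\subsection{Carriers}

A \emph{carrier} from a CW complex $X$ to a space $Y$ assigns to each open cell
$e$ a subspace $\Phi(e)\subset Y$, such that $\Phi(e')\subset\Phi(e)$ whenever
$e'$ meets the closure of $e$. A map or homotopy is \emph{carried} by $\Phi$ if
it sends each $e$ into $\Phi(e)$, at all times. The following is standard
(compare \cite[Lemma~10.1]{Bjo95}).

\begin{lemma}[Carrier lemma]\label{lem:carrier}
If every $\Phi(e)$ is contractible, then $\Phi$ carries a map $X\to Y$, and any
two maps carried by $\Phi$ are joined by a homotopy carried by $\Phi$.
\end{lemma}

\begin{proof}
Proceed by induction over the skeleta. A carried map on the $(n-1)$-skeleton
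sends the boundary of an $n$-cell $e$ into $\Phi(e)$, and thus extends over $e$
within $\Phi(e)$. For homotopies, argue in the same way with the cells
$e\times(0,1)$ of $X\times[0,1]$.
\end{proof}

\section{Ball hulls}\label{sec:hulls}

We now introduce the sets from which all our carriers are built.

\begin{definition}
The \emph{ball hull} $H(A)$ of a small set $A$ is the intersection of all small
balls containing $A$. For $r\ge0$, the \emph{trimmed hull} is
\[
H_r(A)=H(A)\cap\bigcup_{a\in A}\B_r(a).
\]
\end{definition}

Both sets contain $A$ and are monotone in $A$. The Lipschitz condition on $f$
enters the proofs only through the implication
\begin{equation}\label{eq:lip}
A\subset M^u\ \Longrightarrow\ H_r(A)\subset M^{u+Lr}.
\end{equation}

\begin{lemma}\label{lem:hull}
Let $A$ be a small set.
\begin{enumerate}
\item $\diam H(A)=\diam A$, and $\gamma_{x,y}$ lies in $H(A)$ for all
$x,y\in H(A)$. In particular, $H(A)$ is contractible.
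\item If $\emptyset\ne A'\subset H_r(A)$, then $H_r(A')\subset H_{2r}(A)$.
\item If $A$ is finite, then $c(A)\in H(A)\subset\B_{\rad A}(c(A))$.
\item If $A$ is finite and $r\ge\rad A$, then $H_r(A)$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $D=\diam A$ and let $z\in H(A)$. For each $a\in A$, the ball $\B_D(a)$
contains $A$, and hence $z$. So $\B_D(z)$ contains $A$, and hence $H(A)$. This
gives the diameter. The geodesic $\gamma_{x,y}$ lies in each ball of the
intersection. Moving along geodesics to a fixed point contracts $H(A)$, and
this is continuous by Recollection~\ref{rec:cat}(1).

(2) Every small ball containing $A$ contains $A'$, so $H(A')\subset H(A)$. Now
apply the triangle inequality.

(3) This follows from Lemma~\ref{lem:geometry}(2) and the definition of $H(A)$.

(4) Let $z\in H_r(A)$, say $d(a,z)\le r$ with $a\in A$. Since also
$d(a,c(A))\le r$, Lemma~\ref{lem:geometry}(1) shows that $\gamma_{z,c(A)}$
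stays in $H(A)\cap\B_r(a)$. So the geodesic contraction of $H(A)$ to $c(A)$
preserves $H_r(A)$.
\end{proof}

The next lemma is the main geometric step.

\begin{lemma}[Cone points]\label{lem:cone}
Let $0\le s<D\le\rho\le\rho_M^\kappa$ and $J=\J_M^\rho$. Assume that
$s\le(1-J)D$, and put $r=\frac{J}{1-J}s$. For each finite non-empty
$A\subset M$ with $\diam A<D$, there is a point $p\in H_r(A)$ such that
\[
d(p,z)<D-s\qquad\text{for all }z\in H(A).
\]
\end{lemma}

\begin{proof}
Choose $t\in[0,1]$ with $t(1-J)D=s$, taking $t=0$ if $s=0$. Pick any $a\in A$
and set $p=\gamma_{a,c(A)}(t)$. Then $p\in H(A)$ and $d(a,p)\le tJD=r$. For
$z\in H(A)$, Lemma~\ref{lem:hull} gives $d(z,a)\le\diam A$ and
$d(z,c(A))\le J\diam A$. By Lemma~\ref{lem:geometry}(1),
\[
d(z,p)\le(1-t+tJ)\diam A=\frac{D-s}{D}\,\diam A<D-s.\qedhere
\]
\end{proof}

\section{The persistent Hausmann Theorem}\label{sec:hausmann}

In this section we prove Theorem~\ref{thm:hausmann}. To apply the carrier lemma
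in both directions, we first replace $M^\bullet$ by a filtered CW complex.

\subsection{Small singular simplices}

\begin{recollection}\label{rec:small}
Let $X$ be a space and $\mathcal U$ a family of subsets whose interiors cover
$X$. The singular simplices with image in a member of $\mathcal U$ form a
simplicial subset of $\mathrm{Sing}(X)$. The \emph{small simplices theorem}
states that its inclusion is a weak homotopy equivalence
\cite[Tag~012H]{Ker}. The evaluation map $|\mathrm{Sing}(X)|\to X$ is a weak
homotopy equivalence as well \cite{Mil57}.
\end{recollection}

\begin{notation}
For $U\subset M$, let $\Sm^\delta(U)$ be the realization of the simplicial set
of singular simplices in $U$ whose image has diameter less than $\delta$. This
is a subcomplex of the CW complex $\Sm^\delta(M)$. The cells are the
non-degenerate such simplices $e$, and $\im e'\subset\im e$ whenever the cell
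$e'$ meets the closure of $e$.
\end{notation}

By Recollection~\ref{rec:small}, evaluation $\Sm^\delta(U)\to U$ is a weak
homotopy equivalence, natural in $U$. So $\Sm^\delta(U)$ is contractible
whenever $U$ is, and $\Sm^\delta(M^\bullet)\to M^\bullet$ is a weak
equivalence.

\subsection{Proof of the persistent Hausmann Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hausmann}]
Put $r=\J_M^\delta\delta$. It suffices to construct an $Lr$-interleaving
between $\Rips^\delta(M^\bullet)$ and $\Sm^\delta(M^\bullet)$. Every simplex
$\sigma$ of $\Rips^\delta(M)$ has $\rad\sigma\le r$. The carrier lemma gives
maps
\begin{align*}
F&\colon\Rips^\delta(M)\to\Sm^\delta(M)
&&\text{carried by}\quad\sigma\mapsto\Sm^\delta(H_r(\sigma)),\\
G&\colon\Sm^\delta(M)\to\Rips^\delta(M)
&&\text{carried by}\quad e\mapsto\Rips^\delta(\im e).
\end{align*}
Indeed, the values of the first carrier are contractible by
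Lemma~\ref{lem:hull}(4), and those of the second are cones. By \eqref{eq:lip},
$F$ has shift $Lr$, while $G$ has shift $0$.

Both $GF$ and $\id$ are carried by $\sigma\mapsto\Rips^\delta(H_r(\sigma))$.
These complexes are cones, as $\diam H_r(\sigma)<\delta$. Hence $GF\simeq\id$
with shift $Lr$.

Both $FG$ and $\id$ are carried by $e\mapsto\Sm^\delta(H(\im e))$, whose values
are contractible by Lemma~\ref{lem:hull}(1). Any $x,y\in H(\im e)$ satisfy
$d(x,y)<\delta$, and therefore $d(x,y)\le2\rad\{x,y\}\le2r$. So
$H(\im e)=H_{2r}(\im e)$, and $FG\simeq\id$ with shift $2Lr$. We conclude by
Recollection~\ref{rec:interleaving}.
\end{proof}

\section{Perturbative stability and the persistent Latschev Theorem}
\label{sec:stability}

\begin{notation}
We now assume the hypotheses of Theorem~\ref{thm:latschev}, fix a
correspondence $\mathfrak C$, and abbreviate
\[
\varepsilon=\emet,\qquad r=\frac{J}{1-J}\,\varepsilon,\qquad \eta=Lr+\efun .
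\]
Choose functions $\varphi\colon\MM\to M$ and $\psi\colon M\to\MM$ with
$(y,\varphi y)\in\mathfrak C$ and $(\psi x,x)\in\mathfrak C$ for all $x,y$.
They induce simplicial maps of shift $\efun$,
\[
\Rips^{\delta-\varepsilon}(M)\xrightarrow{\ \psi\ }\Rips^\delta(\MM)
\xrightarrow{\ \varphi\ }\Rips^{\delta+\varepsilon}(M).
\]
\end{notation}

\subsection{Three families of cones}

The inequalities \eqref{eq:hyp} say that
\[
\delta+\varepsilon\le\rho,\qquad 2\varepsilon\le(1-J)(\delta+\varepsilon),
\qquad\varepsilon<\delta ,
\]
and they imply $\varepsilon\le(1-J)\delta$. So Lemma~\ref{lem:cone} applies
with $(D,s)$ equal to $(\delta+\varepsilon,\varepsilon)$, to
$(\delta,\varepsilon)$, and to $(\delta+\varepsilon,2\varepsilon)$. For finite
non-empty $A\subset M$, this yields, in the same order:
\begin{itemize}
\item[(C1)] If $\diam A<\delta+\varepsilon$, then $\Rips^\delta(H_r(A))$ is a
cone.
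\item[(C2)] If $\diam A<\delta$, then $\Rips^{\delta-\varepsilon}(H_r(A))$ is a
cone.
\item[(C3)] If $\diam A<\delta+\varepsilon$, then some $p\in H_{2r}(A)$
satisfies $d(p,z)<\delta-\varepsilon$ for all $z\in H(A)$.
\end{itemize}

\subsection{Proof of the stability theorem}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
\emph{The maps.} By (C1), (C2) and the carrier lemma, there are maps
\begin{align*}
F&\colon\Rips^\delta(\MM)\to\Rips^\delta(M)
&&\text{carried by}\quad\sigma\mapsto\Rips^\delta(H_r(\varphi\sigma)),\\
g&\colon\Rips^\delta(M)\to\Rips^{\delta-\varepsilon}(M)
&&\text{carried by}\quad\tau\mapsto\Rips^{\delta-\varepsilon}(H_r(\tau)).
\end{align*}
Set $G=\psi g\colon\Rips^\delta(M)\to\Rips^\delta(\MM)$. By \eqref{eq:lip}, $g$
has shift $Lr$, and $F$ and $G$ have shift $\eta$.

\smallskip
\emph{The composite $GF$.} By Lemma~\ref{lem:hull}(2), $gF$ sends a simplex
$\sigma$ into $\Rips^{\delta-\varepsilon}(H_{2r}(\varphi\sigma))$. Hence $GF$
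and $\id$ are both carried by
\[
\sigma\mapsto\Rips^\delta\big(\sigma\cup\psi H_{2r}(\varphi\sigma)\big).
\]
This complex is a cone with apex $\psi p$, where $p$ is given by (C3) for
$A=\varphi\sigma$. Indeed, each of its vertices $y$ corresponds under
$\mathfrak C$ to some $z\in H(\varphi\sigma)$, so that
$d(y,\psi p)\le d(z,p)+\varepsilon<\delta$. If $\sigma\subset\MM^u$, then all
these vertices lie in $\MM^{u+2\efun+2Lr}$. Thus $GF\simeq\id$ with shift
$2\eta$.

\smallskip
\emph{The composite $FG$.} Let
$\iota\colon\Rips^{\delta-\varepsilon}(M)\to\Rips^\delta(M)$ be the inclusion.
For a simplex $\tau$ of $\Rips^{\delta-\varepsilon}(M)$, each point of
$\tau\cup\varphi\psi\tau$ corresponds to a vertex of the simplex $\psi\tau$ of
$\Rips^\delta(\MM)$. Hence $\diam(\tau\cup\varphi\psi\tau)<\delta+\varepsilon$.
The maps $F\psi$ and $\iota$ are both carried by
\[
\tau\mapsto\Rips^\delta\big(H_r(\tau\cup\varphi\psi\tau)\big),
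\]
whose values are cones by (C1). So $F\psi\simeq\iota$ with shift $2\efun+Lr$.
Next, the self-maps $\iota g$ and $\id$ of $\Rips^\delta(M)$ are both carried
by $\tau\mapsto\Rips^\delta(H_r(\tau))$, whose values are again cones by (C1).
So $\iota g\simeq\id$ with shift $Lr$. As $g$ has shift $Lr$, we obtain
\[
FG=(F\psi)g\simeq\iota g\simeq\id
\]
with shift $2\eta$. By Recollection~\ref{rec:interleaving}, $F$ and $G$ form an
$\eta$-interleaving.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:latschev}]
Compose the interleavings of Theorems~\ref{thm:stability}
and~\ref{thm:hausmann}.
\end{proof}

\begin{remark}
In the persistent homotopy category, these interleavings depend only on
$\mathfrak C$ and the numerical parameters. The carrier lemma removes the
dependence on the choice of carried maps. Two choices $\varphi,\varphi'$ are
compared by the carrier
$\sigma\mapsto\Rips^\delta(H_r(\varphi\sigma\cup\varphi'\sigma))$, and two
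choices $\psi,\psi'$ by $\tau\mapsto\Rips^\delta(\psi\tau\cup\psi'\tau)$. The
values of both are cones, and the resulting homotopies have shifts $\eta$ and
$\efun$, respectively.
\end{remark}

\begin{remark}
The map $F$ can be taken to be simplicial on the ordinary barycentric
subdivision. Send the barycenter of $\sigma$ to the point
$p_\sigma\in H_r(\varphi\sigma)$ that Lemma~\ref{lem:cone} provides for (C1).
For $\tau\subset\sigma$, we have $p_\tau\in H(\varphi\sigma)$, and hence
$d(p_\tau,p_\sigma)<\delta$. The modified subdivision of \cite[Sec.~7]{OW26}
serves to compare points moving along two different geodesics. It is not
needed here, because the estimate for $p_\sigma$ holds on the entire hull.
\end{remark}

\begin{thebibliography}{KMT24}

\bibitem[Bj\"o95]{Bjo95} A.~Bj\"orner, \emph{Topological methods}, Handbook of
Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem[BH99]{BH99} M.~R.~Bridson and A.~Haefliger, \emph{Metric Spaces of
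Non-Positive Curvature}, Springer, 1999.

\bibitem[CKR17]{CKR17} A.~Choudhary, M.~Kerber and S.~Raghvendra,
\emph{Improved approximate Rips filtrations with shifted integer lattices},
arXiv:1706.07399.

\bibitem[Hau95]{Hau95} J.-C.~Hausmann, \emph{On the Vietoris-Rips complexes and
a cohomology theory for metric spaces}, Prospects in Topology, Ann. of Math.
Stud. 138, 1995, 175--188.

\bibitem[Kom26]{Kom26} R.~Komendarczyk, \emph{Homotopy stability and
Vietoris-Rips reconstruction for spaces with centers}, arXiv:2612.46767.

\bibitem[KMT24]{KMT24} R.~Komendarczyk, S.~Majhi and W.~Tran, \emph{Topological
stability and Latschev-type reconstruction theorems for spaces of curvature
bounded above}, arXiv:2406.04259.

\bibitem[Lat01]{Lat01} J.~Latschev, \emph{Vietoris-Rips complexes of metric
spaces near a closed Riemannian manifold}, Arch. Math. 77 (2001), 522--528.

\bibitem[Lur]{Ker} J.~Lurie, \emph{Kerodon}, Theorem 3.4.6.6,
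\url{https://kerodon.net/tag/012H}.

\bibitem[Maj24]{Maj24} S.~Majhi, \emph{Demystifying Latschev's theorem:
Manifold reconstruction from noisy data}, SoCG 2024, LIPIcs 293, Article 73.

\bibitem[Mil57]{Mil57} J.~Milnor, \emph{The geometric realization of a
semi-simplicial complex}, Ann. of Math. 65 (1957), 357--362.

\bibitem[Nel22]{Nel22} B.~J.~Nelson, \emph{Parameterized Vietoris-Rips
filtrations via covers}, arXiv:2205.01539.

\bibitem[OW26]{OW26} S.~Oudot and L.~Waas, \emph{Function-Rips complexes in
persistent homotopy theory: Stability and persistent Latschev theorems},
arXiv:2603.23460.

\bibitem[TP21]{TP21} \'A.~Torras and U.~Pennig, \emph{Interleaving
Mayer-Vietoris spectral sequences}, arXiv:2105.03307.

\bibitem[Zar24]{Zar24} M.~C.~B.~Zaremsky, \emph{Contractible Vietoris-Rips
complexes of $\mathbb Z^n$}, arXiv:2410.11993.

\end{thebibliography}
\end{document}
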